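\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\gr}{\mathbf{gr}}
\newcommand{\opn}{\operatorname}
\newcommand{\SK}{\opn{SK_1}}
\newcommand{\TK}{\opn{TK_1}}
\newcommand{\Nrd}{\opn{Nrd}}
\newcommand{\ind}{\opn{ind}}
\newcommand{\charr}{\opn{char}}
\newcommand{\Gal}{\opn{Gal}}
\newcommand{\Br}{\opn{Br}}
\newcommand{\GL}{\opn{GL}}
\newcommand{\EL}{\opn{EL}}
\newcommand{\St}{\opn{St}}
\newcommand{\Mat}{\opn{Mat}}
\newcommand{\cor}{\opn{cor}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
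\newcommand{\ff}{\mathbb F}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bH}{\mathbf H}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\lra}{\longrightarrow}

\title{The group $\mathrm{TK}_1$ of arbitrary division algebras\\ over Henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a finite-dimensional central division algebra over a Henselian field $K$ of residue characteristic $p>0$, and let $\TK(D)$ be the torsion subgroup of $D^*/[D^*,D^*]$. For tame $D$, Khanh, Khoa and Wadsworth obtained an exact sequence
$$
1\,\lra\,\bH\,\lra\,\TK(D)\,\lra\,\TK(\gr(D))\,\lra\,1,
$$
in which $\bH$, the group of torsion classes of one-units, is isomorphic to the group $\mu_K[p]$ of $p$-power roots of unity of $K$. We prove that this sequence and its analogue for $\SK$ are exact for every $D$, with no restriction on the ramification, the defect or the value group. The main step is the identity
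$$
\Nrd_D(1+M_D)\,=\,(1+M_K)\cap\Nrd_D(D^*).
$$

We show that in general $\bH$ is an extension of $\mu_K[p]\cap\Nrd_D(D^*)$ by a group whose exponent divides the index of $D$ over the maximal tame extension of $K$, and that this bound is attained. The sequence splits canonically if $D$ is tame or $p^2\nmid\ind(D)$. We construct wild algebras for which it does not split, and others, over complete discretely valued fields, for which $\bH$ contains any prescribed abelian $p$-group of finite exponent.
\end{abstract}

\section{Introduction}

Let $D$ be a division algebra of finite dimension over its center $K$, and put $D'=[D^*,D^*]$. The torsion subgroup $\TK(D)$ of $K_1(D)=D^*/D'$ consists of the classes whose reduced norm is a root of unity. It contains the reduced Whitehead group $\SK(D)=D^{(1)}/D'$, where $D^{(1)}=\ker\Nrd_D$. When $K$ is Henselian, these groups are studied by mapping them to the corresponding groups of the associated graded division algebra $\gr(D)$, which can be described by residue data and the value group.

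This method has been worked out for \emph{tame} algebras. It begins with Platonov's congruence theorem \cite{P}, which states that $(1+M_D)\cap D^{(1)}\subseteq D'$ for the maximal ideal $M_D$ of the valuation ring of $D$, and with Ershov's exact sequences \cite{E}. Hazrat and Wadsworth \cite{HaW} proved the congruence theorem for all tame $D$ and deduced that $\SK(D)\cong\SK(\gr(D))$. Motiee \cite{Mo} and Khanh and Khoa \cite{KK} took up the case of $\TK$. Writing $D^{(\mu)}$ for the preimage of $\TK(D)$ in $D^*$, the latter authors introduced the obstruction group
$$
\bH\,=\,\big((1+M_D)\cap D^{(\mu)}\big)\big/\big((1+M_D)\cap D'\big).
$$
The most complete result so far is due to Khanh, Khoa and Wadsworth \cite[Cor.~4.3, Th.~5.1]{KKW}: if $D$ is tame and the residue characteristic is $p>0$, then $\bH\cong\mu_K[p]$, and the sequence
\begin{equation}\label{eq:intro}
1\,\lra\,\bH\,\lra\,\TK(D)\,\lra\,\TK(\gr(D))\,\lra\,1
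\end{equation}
is exact. Their proof uses the congruence theorem and the equality $\Nrd_D(1+M_D)=1+M_K$. Both can fail when $D$ is wild, that is, not tame. Wild algebras over particular centers have been studied, for example by Ritter and Weiss \cite{RW} in Iwasawa theory and by Matsukawa \cite{Ma} over higher local fields, but we know of no general comparison with $\gr(D)$.

Our aim is to remove the tameness hypothesis. We prove in Th.~\ref{thm:main} that \emph{the sequence \eqref{eq:intro} is exact for every division algebra over a Henselian field}. The algebra may have defect, the center of its residue algebra may be inseparable over the residue field of $K$, and the valuation may have any rank. The map $\SK(D)\to\SK(\gr(D))$ is also always surjective. Its kernel is the congruence kernel
$$
\bC\,=\,\big((1+M_D)\cap D^{(1)}\big)\big/\big((1+M_D)\cap D'\big),
$$
and we obtain a canonical isomorphism
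$$
\TK(D)/\bC\ \cong\ \TK(\gr(D))\times\bN,\qquad\text{where}\quad \bN\,=\,\mu_K[p]\cap\Nrd_D(D^*).
$$
For tame $D$ this reads $\TK(D)\cong\TK(\gr(D))\times\mu_K[p]$, so the sequence of \cite{KKW} always splits.

These results rest on Th.~\ref{thm:norm}, which says that a one-unit of $K$ which is a reduced norm from $D$ is the reduced norm of a one-unit of $D$. To prove it, we write an element of $\gr(D)$ of reduced norm one as a product of elementary matrices after an unramified extension. We lift this product to a nilpotent thickening of $\gr(D)$ and return to the ground field by Galois descent. Descent is possible because the first cohomology of $K_2$ of a separable closure vanishes and the residue field has $p$-cohomological dimension at most one.

The kernel in \eqref{eq:intro} is described in Th.~\ref{thm:H}. It is an extension of $\bN$ by $\bC$, and if $w$ is the index of $D$ over the maximal tamely ramified extension of $K$, then
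$$
\bC^{\,w}=1\qquad\text{and}\qquad \mu_K[p]^{\,w}\subseteq\bN\subseteq\mu_K[p].
$$
The case $w=1$ gives back the congruence theorem and the computation of $\bH$ in \cite{KKW}. Both bounds are attained. We also show that the other conclusions of the tame theory do not extend: \eqref{eq:intro} need not split (Prop.~\ref{prop:nonsplit}), and in equal characteristic, where $\bH=1$ for tame algebras, every abelian $p$-group of finite exponent embeds in some $\bH$ (Cor.~\ref{cor:large}).

Section~2 collects notation and two lemmas on reduced norms. The descent argument is in Section~3, and Section~4 applies it to reduced norms of one-units. Section~5 treats the group $\bH$, Section~6 gives the exact sequences, and Section~7 contains the examples.

\section{Notation and basic facts}

Division algebras are finite-dimensional over their centers. For a division algebra or field $B$ with a valuation $v$, we write $V_B$, $M_B$, $\ov B$ and $\Gamma_B$ for the valuation ring, its maximal ideal, the residue ring and the value group. The sets of elements of value $\ge\gamma$ and $>\gamma$ are $B^{\ge\gamma}$ and $B^{>\gamma}$, and $\gr(B)=\bigoplus_{\gamma}B^{\ge\gamma}/B^{>\gamma}$. The leading term map $b\mapsto\wt b$ is an epimorphism $B^*\to\gr(B)^*$ with kernel $1+M_B$. We refer to \cite{EP} for valued fields and to \cite{HwW,TW} for graded algebras.

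Throughout, $K$ is a Henselian field with $\charr(\ov K)=p>0$, and $D$ is a central division algebra over $K$ of index $n$, with the unique extension of the valuation. (In residue characteristic $0$ all algebras are tame, and \cite{KKW} applies.) Put
$$
E\,=\,\gr(D),\qquad Z\,=\,Z(E),\qquad T\,=\,\gr(K)\,\subseteq\,Z .
$$
The inclusion may be strict. The index of $E$ and the reduced norm $\Nrd_E$ are always taken over $Z$. We write $q(\,\cdot\,)$ for the ring of central quotients. With $E'=[E^*,E^*]$ and $E^{(1)}=\ker\Nrd_E$, one sets $\SK(E)=E^{(1)}/E'$, and $\TK(E)=E^{(\mu)}/E'$ is the torsion subgroup of $E^*/E'$. Since $\SK(D)$ and $\SK(E)$ are torsion \cite[Prop.~3.3]{HaW}, the groups $D^{(\mu)}$ and $E^{(\mu)}$ consist of the units whose reduced norm is a root of unity. The extension $Z(E_0)/Z_0$ is Galois, and by \cite[Prop.~3.2(iv)]{HaW} there is a divisor $d_E$ of $\ind(E)$ with
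\begin{equation}\label{eq:E0}
\Nrd_E(a)\,=\,N_{Z(E_0)/Z_0}\big(\Nrd_{E_0}(a)\big)^{d_E}\qquad\text{for }a\in E_0 .
\end{equation}

Let $K_{tr}$ be the maximal tamely ramified extension of $K$. We call
$$
w\,=\,\ind(D\otimes_KK_{tr})
$$
the \emph{wild index} of $D$. It is a power of $p$, and it equals $1$ exactly when $D$ is tame \cite[Prop.~4.3]{HwW}. For a finite tame extension $L/F$ of Henselian fields one has \cite[\S4]{HaW}
\begin{equation}\label{eq:tamenorm}
N_{L/F}(1+M_L)\,=\,1+M_F .
\end{equation}
The group of roots of unity in $K$ is $\mu_K$, and its $p$-primary component is $\mu_K[p]=\mu_K\cap(1+M_K)$. If $p\nmid r$, each $u\in1+M_D$ has an $r$-th root in $1+M_D$, by Hensel's lemma in $K(u)$. We also use Newton's form of Hensel's lemma: a polynomial $g\in V_K[X]$ with $v(g(0))>2v(g'(0))$ has a root in $M_K$.

Two standard facts on reduced norms will be needed. First, for a central simple $F$-algebra $A$, the group $\Nrd_A(A^*)$ is generated by the norms from the finite extensions of $F$ that split $A$ \cite[\S2.6]{GS}. Second, by Wedderburn's factorization theorem, the reduced characteristic polynomial of a nonzero element $b$ of a division algebra $B$ of index $m$ has the form
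\begin{equation}\label{eq:wedd}
(X-b_1)\cdots(X-b_m),\qquad\text{with each $b_i$ conjugate to $b$.}
\end{equation}
Hence $\Nrd_B(b)\equiv b^m$ modulo $[B^*,B^*]$. If $B$ is valued, then $v(\Nrd_B(b))=mv(b)$ and $\Nrd_B(1+M_B)\subseteq1+M_{Z(B)}$.

\begin{lemma}\label{lem:leading}
The field $Z_0$ is purely inseparable over $\ov K$. The number $\kappa=n/\ind(E)$ is a power of $p$, and
$$
\wt{\Nrd_D(a)}\,=\,\Nrd_E(\wt a)^{\kappa}\qquad\text{for all }a\in D^*.
$$
\end{lemma}

\begin{proof}
Factor the reduced characteristic polynomial of $a$ as $\prod(X-a_i)$, as in \eqref{eq:wedd}. Its coefficient of $X^{n-j}$ lies in $K\cap D^{\ge jv(a)}$. Taking the image of this coefficient in $E_{jv(a)}$ for each $j$, we see that $f=\prod(X-\wt{a_i})$ lies in $T[X]$ and has constant term $(-1)^n\wt{\Nrd_D(a)}$.

If $\wt a\in Z$, then $f=(X-\wt a)^n$. So $Z_0/\ov K$ and $q(Z)/q(T)$ are purely inseparable, and $[Z:T]$ is a power of $p$. By Ostrowski's theorem \cite{D2}, $n^2/[E:T]$ is a power of $p$ as well. Since $[E:T]=m^2[Z:T]$ with $m=\ind(E)$, it follows that $\kappa$ is a power of $p$.

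For arbitrary $a$, let $\chi$ be the reduced characteristic polynomial of $\wt a$ in $q(E)$. Applying the reduced norm of $q(E)(X)$ to $f=\prod(X-\wt{a_i})$ gives $f^m=\chi^n$. As $f$ and $\chi$ are monic, $f=\chi^\kappa$. Now compare constant terms.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $B$ be a valued division algebra with center $F$, not necessarily Henselian.
\begin{enumerate}[font=\normalfont]
\item[(i)] The reduced norm of a matrix in $1+\Mat_r(M_B)$ lies in $\Nrd_B(1+M_B)\subseteq1+M_F$.
\item[(ii)] If $y\in\Mat_r(B^{>\delta})$, then all roots of the reduced characteristic polynomial of $y$ have value $>\delta$, for every extension of the valuation to an algebraic closure of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elementary row operations bring a matrix as in (i) to triangular form with diagonal entries in $1+M_B$. This proves (i). For (ii), extend the valuation to $B(X)$ by $v(\sum b_iX^i)=\min_i(v(b_i)-i\delta)$. Then (i) applies to $1-Xy$, so $\Nrd(1-Xy)=1+\sum_{i=1}^Nc_iX^i$ with $v(c_i)>i\delta$. The reduced characteristic polynomial of $y$ is $X^N+\sum c_iX^{N-i}$. At an element of value $\le\delta$ its first term has smaller value than all the others, so such an element is not a root.
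\end{proof}

\section{Galois descent for the graded division algebra}

Let $W$ be the valuation ring of the maximal unramified extension $K_{nr}$ of $K$. The group $G=\Gal(K_{nr}/K)$ is the absolute Galois group of $\ov K$. As $\charr(\ov K)=p$, we have \cite[Ch.~II, \S2.2]{Se1}
\begin{equation}\label{eq:cd}
H^2(G,A)=0\qquad\text{for every discrete $G$-module $A$ killed by a power of $p$.}
\end{equation}
For a $V_K$-module $R$ put $R_s=R\otimes_{V_K}W$, with $G$ acting on $W$. The ring $W$ is the union of the rings $V_L$ for $L/K$ finite, unramified and Galois. Each $V_L$ has a normal basis over $V_K$, lifted from one of $\ov L/\ov K$. Hence $W$ is flat over $V_K$, and $(R_s)^G=R$. Note that $E_s=E\otimes_{\ov K}\ov K_{sep}$.

For a ring $R$, let $\GL(R)$, $\EL(R)$ and $\St(R)$ be the stable general linear, elementary and Steinberg groups. Thus $K_1(R)=\GL(R)/\EL(R)$, and there is a functorial central extension \cite[\S5]{Mi}
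\begin{equation}\label{eq:St}
1\lra K_2(R)\lra\St(R)\lra\EL(R)\lra1 .
\end{equation}
We will apply Galois descent to this extension. This idea comes from the work of Deligne \cite{De} and of Brylinski and Deligne \cite{BD} on central extensions by $K_2$. The following lemma is known (compare \cite{K}); we include a proof for the case we need.

\begin{lemma}\label{lem:K2field}
Let $k$ be a field of characteristic $p$ with separable closure $F$. Then $H^1(\Gal(F/k),K_2(F))=0$.
\end{lemma}

\begin{proof}
This cohomology group is torsion. For a prime $\ell\ne p$, the group $K_2(F)$ is uniquely $\ell$-divisible \cite[Ch.~I, \S1]{BT}. So we only have to exclude $p$-torsion. By Suslin's theorem \cite{Su1}, $K_2(F)$ has no $p$-torsion. In view of the exact sequence
$$
0\lra K_2(F)\overset{p}{\lra}K_2(F)\lra K_2(F)/p\lra0,
$$
it suffices to show that $K_2(k)$ maps onto the Galois invariants of $K_2(F)/p$.

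For any field $k'$ of characteristic $p$, the differential symbol identifies $K_2(k')/p$ with the kernel of
$$
C^{-1}-1\colon\ \Omega^2_{k'}\lra\Omega^2_{k'}/d\Omega^1_{k'},
$$
where $C^{-1}$ is the inverse Cartier operator \cite[Th.~2.1]{BK}. The de Rham complex of $F$ is obtained from that of $k$ by the base change $k^p\to F^p$. Therefore the displayed map for $k$ is obtained from the one for $F$ by taking invariants, and the same holds for the kernels.
\end{proof}

\begin{proposition}\label{prop:graded}
If $n$ is a power of $p$, then $E^{(1)}\subseteq\EL(E_s)$ and $H^1(G,K_2(E_s))=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:leading}, $F=Z_0\otimes_{\ov K}\ov K_{sep}$ is a separable closure of $Z_0$, with Galois group $G$. So $Z_s$ is a graded field with degree zero part $F$, and $E_s=E\otimes_ZZ_s$ is a central simple graded $Z_s$-algebra. By the graded Wedderburn theorem \cite[\S1]{HwW}, $E_s\cong\opn{End}_C(P)$, where $C$ is a graded division algebra of $p$-power index with center $Z_s$, and $P$ is a graded $C$-vector space. As $Z(C_0)/F$ is Galois and $\Br(F)=0$, we have $C_0=F$. Commutators then define a bimultiplicative pairing on the finite $p$-group $C^*/Z_s^*$ with values in $F^*$. Since $F^*$ has no $p$-torsion, the pairing is trivial. Hence $C=Z_s$, and $E_s$ is a matrix algebra over $Z_s$.

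The functor $P\otimes_{Z_s}-$ gives isomorphisms $K_i(Z_s)\cong K_i(E_s)$. Up to isomorphism and shift of the grading, $P$ is the only simple graded $E_s$-module. So its twist by any $\sigma\in G$ is isomorphic to $P$ as an ungraded module, and these isomorphisms commute with $G$.

Because $\Gamma_Z$ is torsion-free, $Z_s$ is a directed union of Laurent polynomial rings $A=F[z_1^{\pm1},\dots,z_r^{\pm1}]$, where the $z_i\in Z$ are fixed by $G$. The fundamental theorem of $K$-theory \cite[\S6]{Q} shows that the determinant $K_1(A)\to A^*$ is an isomorphism, and that, as $G$-modules,
$$
K_2(A)\,\cong\,K_2(F)\oplus(F^*)^r\oplus\zz^{r(r-1)/2}.
$$
The first fact gives $E^{(1)}\subseteq\EL(E_s)$, since $\Nrd_E$ is the restriction of the determinant on the matrix algebra $E_s$. The second gives $H^1(G,K_2(A))=0$, by Lemma~\ref{lem:K2field}, Hilbert's Theorem 90 and $H^1(G,\zz)=0$. Both $K_2$ and $H^1$ commute with directed colimits, so $H^1(G,K_2(E_s))=0$.
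\end{proof}

The next proposition lets us carry this information from $E$ to its nilpotent thickenings.

\begin{proposition}\label{prop:lift}
Let $R$ be a $V_K$-algebra killed by a power of $p$, let $J$ be a directed union of nilpotent ideals of $R$, and put $S=R/J$. Assume that $H^1(G,K_2(S_s))=0$. Then every element of $\GL(S)\cap\EL(S_s)$ is the image of an element of $\GL(R)\cap\EL(R_s)$.
\end{proposition}

\begin{proof}
For an ideal $I$ of $R$, let $\cE(I)$ be the normal subgroup of $\EL(R_s)$ generated by the elementary matrices $e_{ij}(b)$ with $b\in I_s$. We first show that
\begin{equation}\label{eq:H1}
H^1(G,\cE(I))=1\qquad\text{if $I$ is nilpotent.}
\end{equation}
The matrices in $\cE(I)$ are congruent to $1$ modulo the nilpotent ideal $I_s$. So the lower central series $\cE(I)=\cE_1\supseteq\cE_2\supseteq\cdots$ reaches $1$ after finitely many steps, and it is enough to prove that $H^1(G,\cE_m/\cE_{m+1})=0$ for each $m$.

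Let $A$ be the direct sum of copies of $I_s$ indexed by the triples $(g,i,j)$ with $g\in\EL(R_s)$ and $i\ne j$. Let $G$ act both on $I_s$ and on the indices. Sending an element $b$ of the summand $(g,i,j)$ to $g\,e_{ij}(b)\,g^{-1}$ defines an epimorphism of discrete $G$-modules $A\to\cE_1/\cE_2$. Iterated commutators then give an epimorphism
$$
A_m\,=\,A\otimes_\zz\cdots\otimes_\zz A\ \lra\ \cE_m/\cE_{m+1}\qquad(m\text{ factors}).
$$
Through its first factor, $A_m$ is a $W$-module on which $G$ acts semilinearly. This forces $H^1(G,A_m)=0$. Indeed, a cocycle $(c_\sigma)$ comes from some finite quotient $\Gal(L/K)$. If $\theta\in V_L$ has trace $1$, then $b=\sum_\tau\tau(\theta)c_\tau$ satisfies $c_\sigma=b-\sigma(b)$. The kernel of the displayed epimorphism is killed by a power of $p$, so its $H^2$ vanishes by \eqref{eq:cd}. Hence $H^1(G,\cE_m/\cE_{m+1})=0$, and \eqref{eq:H1} is proved.

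Now take $\ov x\in\GL(S)\cap\EL(S_s)$. It is fixed by $G$. By \eqref{eq:St} and the hypothesis, it lifts to a $G$-fixed element $\xi\in\St(S_s)$. Choose a preimage $\eta\in\St(R_s)$ of $\xi$, and let $y$ be the image of $\eta$ in $\EL(R_s)$. Each $\eta^{-1}\sigma(\eta)$ lies in the kernel of $\St(R_s)\to\St(S_s)$. By the defining presentation of the Steinberg group, this kernel is the normal closure of the generators $x_{ij}(b)$ with $b\in J_s$. So the cocycle $\sigma\mapsto y^{-1}\sigma(y)$ has values in $\cE(J)$. It takes finitely many values, so they lie in $\cE(I)$ for one nilpotent ideal $I\subseteq J$. By \eqref{eq:H1} there is $g\in\cE(I)$ with $y^{-1}\sigma(y)=g\,\sigma(g)^{-1}$ for all $\sigma$. Then $yg\in\EL(R_s)$ is fixed by $G$, so it lies in $\GL(R)$, and its image in $\GL(S)$ is $\ov x$.
\end{proof}

\section{Reduced norms of one-units}

The following theorem takes the place of the equality $\Nrd_D(1+M_D)=1+M_K$, proved for tame $D$ in \cite[Cor.~4.7]{HaW}.

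\begin{theorem}\label{thm:norm}
For every central division algebra $D$ over the Henselian field $K$,
$$
\Nrd_D(1+M_D)\,=\,(1+M_K)\cap\Nrd_D(D^*).
$$
\end{theorem}

We begin with an approximate version.

\begin{proposition}\label{prop:approx}
Suppose that $n$ is a power of $p$. Let $\delta\in\Gamma_D$ be positive, and assume that every positive element of $\Gamma_D$ has a multiple greater than $\delta$. If $a\in D^*$ and $\lambda=\Nrd_D(a)\in1+M_K$, then there is $u\in1+M_D$ with $v(\lambda-\Nrd_D(u))>\delta$.
\end{proposition}

\begin{proof}
Put $\Gamma=\Gamma_D$, and let $D[\Gamma]=\bigoplus_\gamma Dt^\gamma$ be the group ring. The formula
$$
\omega\big(\textstyle\sum d_\gamma t^\gamma\big)\,=\,\min_\gamma\,\big(v(d_\gamma)-\gamma\big)
$$
defines a valuation on $D[\Gamma]$. (To check multiplicativity, consider in each factor the least $\gamma$ at which the minimum is attained.) It extends to the division algebra $D(\Gamma)=D\otimes_KK(\Gamma)$, where $K(\Gamma)$ is the quotient field of $K[\Gamma]$. Consider the Rees ring $\cR$ and two of its ideals:
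$$
\cR=\textstyle\bigoplus_\gamma D^{\ge\gamma}t^\gamma,\qquad
\cM=\bigoplus_\gamma D^{>\gamma}t^\gamma,\qquad
\cM^{\delta}=\bigoplus_\gamma D^{>\gamma+\delta}t^\gamma .
$$
These are the subsets of $D[\Gamma]$ on which $\omega\ge0$, $\omega>0$ and $\omega>\delta$. Put $R=\cR/\cM^\delta$ and $J=\cM/\cM^\delta$. Then $R$ is a $\Gamma$-graded $V_K$-algebra and $R/J=E$. By the assumption on $\delta$, for each $\gamma>0$ the elements with $\omega\ge\gamma$ define a nilpotent graded ideal of $R$. The union of these ideals is $J$. In particular, $p$ is nilpotent in $R$.

We have $v(a)=0$, so $a$ is a unit of $\cR$ of degree $0$. By Lemma~\ref{lem:leading}, $\Nrd_E(\wt a)^\kappa=1$ in the field $Z_0$ of characteristic $p$. Hence $\wt a\in E^{(1)}$. By Props.~\ref{prop:graded} and~\ref{prop:lift}, there are an integer $r$, a finite unramified extension $L/K$ and a matrix $x\in\GL_r(R)$ with two properties: $x$ is a product of elementary $r\times r$ matrices over $R\otimes_{V_K}V_L$, and $x$ is congruent modulo $J$ to $a_1=\opn{diag}(a,1,\dots,1)$. Thus $z=a_1x^{-1}$ lies in $1+\mathcal N$, where $\mathcal N=\Mat_r(I)$ for some nilpotent graded ideal $I\subseteq J$.

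Let the subscripts $-$, $0$ and $+$ denote the parts of negative, zero and positive degree. There is a factorization of Birkhoff type
$$
z\,=\,z_-z_0z_+\qquad\text{with } z_*\in1+\mathcal N_* .
$$
Indeed, suppose that $z=z_-(z_0+\varepsilon)z_+$ with $z_*\in1+\mathcal N_*$ and $\varepsilon\in\mathcal N^i$, as is trivially possible for $i=1$. Replacing $z_-$, $z_0$, $z_+$ by $z_-(1+\varepsilon_-)$, $z_0+\varepsilon_0$, $(1+\varepsilon_+)z_+$ gives such an expression with an error in $\mathcal N^{i+1}$. After finitely many steps the error is $0$.

Lift each $z_*$ to $U_*\in1+\Mat_r(\cM_*)$, and lift $x$ to a product $Y$ of elementary matrices over $\cR\otimes_{V_K}V_L$. In the central simple $L(\Gamma)$-algebra $\Mat_r(D(\Gamma))\otimes_KL$ we then have
$$
U_-U_0U_+\,Y\,a_1^{-1}\,=\,1+y\qquad\text{with } y\in\Mat_r(\cM^\delta\otimes_{V_K}V_L).
$$
Put $f_*=\Nrd(U_*)$. Since $\Nrd(Y)=1$, we get
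\begin{equation}\label{eq:fff}
f_-f_0f_+\lambda^{-1}\,=\,\Nrd(1+y).
\end{equation}
Let $l=[L:K]$. The regular representation of $L$ in a $V_K$-basis of $V_L$ embeds our algebra in $\Mat_{rl}(D(\Gamma))$ and takes $y$ to a matrix with entries in $\cM^\delta$. The reduced characteristic polynomial of that matrix annihilates $y$, so the eigenvalues of $y$ are among its roots. By Lemma~\ref{lem:eigen}(ii) they have value $>\delta$ for any extension of $\omega$. Hence $\omega(\Nrd(1+y)-1)>\delta$.

The reduced norm on $\Mat_r(D)$ is a polynomial map with coefficients in $K$. So $f_+-1$ is a $K$-linear combination of the $t^\gamma$ with $\gamma>0$, and $f_--1$ is one of the $t^\gamma$ with $\gamma<0$. Together with Lemma~\ref{lem:eigen}(i) for $D(\Gamma)$, this shows that $f_\pm\in1+\cM_\pm$. The same lemma for $D$ gives $f_0=\Nrd_D(u)$ with $u\in1+M_D$. Now \eqref{eq:fff} yields the equality $f_0\lambda^{-1}f_+=f_-^{-1}$ in $R$. Its right side lies in $1+J_-$, because $f_--1$ is nilpotent in $R$. Comparing the components of degree $0$, we find that $f_0\lambda^{-1}\equiv1$ modulo $D^{>\delta}$.
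\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
The inclusion from left to right follows from \eqref{eq:wedd}. For the other one, let $a\in D^*$ with $\lambda=\Nrd_D(a)\in1+M_K$.

We may assume that $n$ is a power of $p$. Indeed, let $D_p\subseteq D$ be the $p$-primary tensor factor and let $n'=n/\ind(D_p)$. Every splitting field of $D$ splits $D_p$, so $\lambda$ is a reduced norm from $D_p$. The theorem for $D_p$ gives $\lambda=\Nrd_{D_p}(u)$ with $u\in1+M_{D_p}$. Write $u=u_1^{n'}$ with $u_1\in1+M_{D_p}$. Then $\lambda=\Nrd_D(u_1)$.

We may also assume that $v$ has finite rank. For this, choose a $K$-basis of $D$, and replace $K$ by the algebraic closure in $K$ of the subfield generated by the structure constants and the coordinates of $a$. This field is Henselian and has finite transcendence degree over the prime field. The span of the basis over it is a central division algebra containing $a$, whose valuation and reduced norm are the restrictions of those of $D$.

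We now use induction on the rank, the case of rank $0$ being trivial. Let $\Delta$ be the smallest nonzero convex subgroup of $\Gamma_D$. Prop.~\ref{prop:approx} applies to every positive $\delta\in\Delta$. So, for any chosen such $\delta$, we can multiply $a$ by an element of $1+M_D$ to arrange that
\begin{equation}\label{eq:close}
v(\lambda-1)>\delta .
\end{equation}
Let $v'$ be the coarsening of $v$ with values in $\Gamma_D/\Delta$. Let $B$ and $k$ be the residue rings of $D$ and $K$ for $v'$, and write $b\mapsto\hat b$ for the residue map of $v'$. Then $v$ induces a valuation $\hat v$ on $B$ with value group $\Delta$. Both $v'$ on $K$ and $\hat v$ on $k$ are Henselian.

If $\charr(k)=0$, then $v(n)\in\Delta$, and we choose $\delta\ge2v(n)$. By \eqref{eq:close} and Hensel's lemma, $\lambda=c^n=\Nrd_D(c)$ for some $c\in1+M_K$, as required.

Suppose that $\charr(k)=p$. Apply Lemma~\ref{lem:leading} and \eqref{eq:E0} to $v'$. They give a field $F$ with $k\subseteq F\subseteq Z(B)$ and $Z(B)/F$ Galois, and a power $d$ of $p$, such that for every $v'$-unit $b\in D$,
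\begin{equation}\label{eq:coarse}
\widehat{\Nrd_D(b)}\,=\,\wt N(\hat b)^d,\qquad\text{where }\wt N=N_{Z(B)/F}\circ\Nrd_B .
\end{equation}
The $F$-linear form $\opn{Tr}_{Z(B)/F}\circ\opn{Trd}_B$ is nonzero, so it has a nonzero value $c$ at some $z\in M_B$. As $F$ is Henselian, $z$ is integral over $V_F$, and
$$
\wt N(1+Xz)\,=\,1+cX+\cdots\ \in\ V_F[X].
$$
By Hensel's lemma, $\wt N(1+M_B)$ therefore contains every $e\in F$ with $\hat v(e-1)>2\hat v(c)$. Choose $\delta\ge2d\,\hat v(c)$ in \eqref{eq:close}. Since $(\wt N(\hat a)-1)^d=\hat\lambda-1$, we get $\wt N(\hat a)=\wt N(\hat u)$ for some $u\in1+M_D$. By \eqref{eq:coarse}, $\Nrd_D(au^{-1})$ is a one-unit for $v'$. By induction it is the reduced norm of a one-unit of $D$ for $v'$, and such an element lies in $1+M_D$. Hence $\lambda\in\Nrd_D(1+M_D)$.
\end{proof}

\begin{remark}
The corresponding statement for field norms is false. Let $k$ be the field of symmetric functions in $\ff_p(x,y)$, and put $K=k((\pi))$ and $L_0=\ff_p(x,y)((\pi))$. By \eqref{eq:tamenorm} there is a unit $b\in L_0$ with residue $x/y$ and norm $1+\pi$. For $L=L_0(b^{1/p})$, the element $1+\pi$ is a norm from $L$, whereas $N_{L/K}(1+M_L)\subseteq1+\pi^pV_K$.
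\end{remark}

\section{The obstruction group of an arbitrary division algebra}

We regard the groups $\bC\subseteq\bH$ of the introduction as subgroups of $\TK(D)$, so that $\bC=\bH\cap\SK(D)$. Recall that $\bN=\mu_K[p]\cap\Nrd_D(D^*)$ and that $w$ is the wild index of $D$. The passage to a tame extension in the proof below follows the pattern of known proofs of the congruence theorem; compare \cite{Su2} and \cite[App.~B]{HaW}.

\begin{theorem}\label{thm:H}
The reduced norm induces an exact sequence
\begin{equation}\label{eq:H}
1\,\lra\,\bC\,\lra\,\bH\,\lra\,\bN\,\lra\,1 .
\end{equation}
Its outer terms have the following properties.
\begin{enumerate}[font=\normalfont]
\item[(i)] The groups $\Nrd_D(1+M_D)$ and $\bN$ depend only on $K$ and the Brauer class of $D\otimes_KK_{tr}$. They contain $(1+M_K)^w$ and $\mu_K[p]^w$, respectively.
\item[(ii)] The exponent of $\bC$ divides $w$. If $p^2\nmid n$, then $\bC=1$.
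\end{enumerate}
\end{theorem}

\begin{proof}
The reduced norm maps $(1+M_D)\cap D^{(\mu)}$ onto $\Nrd_D(1+M_D)\cap\mu_K$. This group equals $\bN$ by Th.~\ref{thm:norm}, so \eqref{eq:H} is exact.

Let $L/K$ be a finite tame Galois extension with group $\cG$, and put $D_L=D\otimes_KL$. Given $u\in1+M_D$, choose a maximal subfield $F$ of $D$ containing it. The algebra $F\otimes_KL$ is a product of fields that are tame over $F$. Applying \eqref{eq:tamenorm} in one factor and taking $1$ in the others, we find $u'\in F\otimes_KL\subseteq D_L$ whose components are one-units and whose norm to $F$ is $u$. Put $c=\Nrd_{D_L}(u')=N_{F\otimes L/L}(u')$. Then
\begin{equation}\label{eq:c}
c\in1+M_L\qquad\text{and}\qquad N_{L/K}(c)=N_{F/K}(u)=\Nrd_D(u).
\end{equation}
This proves the inclusion from left to right in
$$
\Nrd_D(1+M_D)\,=\,N_{L/K}\big((1+M_L)\cap\Nrd_{D_L}(D_L^*)\big).
$$
The right side lies in $(1+M_K)\cap\Nrd_D(D^*)$, so Th.~\ref{thm:norm} gives the reverse inclusion. Moreover, the right side depends only on the Brauer class of $D_L$. Two algebras that are Brauer equivalent over $K_{tr}$ are so over some such $L$, and the first assertion of (i) follows.

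From now on choose $L$ with $\ind(D_L)=w$. Then $w$-th powers in $L^*$ are reduced norms from $D_L$, so the displayed equality and \eqref{eq:tamenorm} give the rest of (i).

For (ii), we first check that the $\cG$-module $1+M_L$ is cohomologically trivial. Let $\cG_1$ be a subgroup of $\cG$. By \eqref{eq:tamenorm}, $\widehat H^0(\cG_1,1+M_L)=0$. By tameness, some $\theta\in V_L$ has $\cG_1$-trace $1$. For a cocycle $(c_\sigma)$ of $\cG_1$ in $1+M_L$, the element $b=\sum_\tau\tau(\theta)c_\tau$ lies in $1+M_L$ and satisfies $c_\sigma=b/\sigma(b)$. So $H^1(\cG_1,1+M_L)=0$. Vanishing in two consecutive degrees for all subgroups implies cohomological triviality \cite[Ch.~IX]{Se2}. In particular,
\begin{equation}\label{eq:H-1}
\widehat H^{-1}(\cG,1+M_L)=0 .
\end{equation}

Let $\cor\colon K_1(D_L)\to K_1(D)$ be the transfer, induced by the regular representation $D_L\to\Mat_{[L:K]}(D)$. It is $\cG$-invariant, since the action of $\cG$ becomes inner in this matrix ring. It sends $[u']$ to $[u]$, since $u'$ is represented by a matrix over $F$ of determinant $u$. For a primitive idempotent $e$ of $D_L$, define
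$$
j\colon L^*\lra K_1(D_L),\qquad j(b)=[be+1-e].
$$
All primitive idempotents are conjugate, so $j$ is a $\cG$-homomorphism. By \eqref{eq:wedd} for the division algebra $eD_Le$ of index $w$, we have $\xi^w=j(\Nrd(\xi))$ for all $\xi\in K_1(D_L)$. Thus $[u]^w=\cor(j(c))$.

If $\Nrd_D(u)=1$, then \eqref{eq:c} and \eqref{eq:H-1} show that $c$ is a product of elements $\sigma(b)/b$. These are killed by $\cor\circ j$, so $[u]^w=1$. Hence $\bC^w=1$. In particular, $\bC$ lies in the $p$-primary component of $\SK(D)$. This component is $\SK$ of the $p$-primary factor of $D$, which is trivial when $p^2\nmid n$, by Wang's theorem; see \cite[\S23]{D1}.
\end{proof}

For tame $D$ we have $w=1$. The theorem then says that $\bC=1$ and $\bH\cong\mu_K[p]$, as was proved in \cite[App.~B]{HaW} and \cite[\S4]{KKW}, respectively.

\section{Exact sequences for $\SK(D)$ and $\TK(D)$}

The leading term map induces a homomorphism $\rho\colon\TK(D)\to\TK(\gr(D))$. For $a\in D^{(\mu)}$, let $\nu(aD')$ be the $p$-primary component of the root of unity $\Nrd_D(a)$. It is a power of $\Nrd_D(a)$, so we obtain a homomorphism $\nu\colon\TK(D)\to\bN$.

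\begin{theorem}\label{thm:main}
For every central division algebra $D$ over the Henselian field $K$, the following sequences are exact:
\begin{gather}
1\,\lra\,\bH\,\lra\,\TK(D)\,\overset{\rho}{\lra}\,\TK(\gr(D))\,\lra\,1,\label{eq:TK}\\
1\,\lra\,\bC\,\lra\,\SK(D)\,\overset{\rho}{\lra}\,\SK(\gr(D))\,\lra\,1,\label{eq:SK}\\
1\,\lra\,\bC\,\lra\,\TK(D)\,\overset{(\rho,\nu)}{\lra}\,\TK(\gr(D))\times\bN\,\lra\,1.\label{eq:prod}
\end{gather}
\end{theorem}

\begin{proof}
The preimage of $E'$ in $D^*$ is $(1+M_D)D'$. So the kernel of $\rho$ is $\bH$, and its kernel on $\SK(D)$ is $\bC$. By Lemma~\ref{lem:leading}, $\Nrd_D(a)\in1+M_K$ if and only if $\wt a\in E^{(1)}$. In particular, $\rho$ maps $\SK(D)$ to $\SK(E)$.

For surjectivity, take $a\in D^*$ with $\wt a\in E^{(\mu)}$. The order $r$ of the root of unity $\Nrd_E(\wt a)\in Z_0$ is prime to $p$. We have $\Nrd_D(a^r)\in1+M_K$, so Th.~\ref{thm:norm} gives $u\in1+M_D$ with $\Nrd_D(a^r)=\Nrd_D(u)$. Write $u=u_1^r$ with $u_1\in1+M_D$, and put $b=au_1^{-1}$. Then $\wt b=\wt a$ and $\Nrd_D(b)^r=1$, so $b\in D^{(\mu)}$. If $\wt a\in E^{(1)}$, then $r=1$ and $b\in D^{(1)}$. This proves \eqref{eq:TK} and \eqref{eq:SK}.

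On $\bH$ the map $\nu$ is the reduced norm. By \eqref{eq:H}, it maps $\bH=\ker\rho$ onto $\bN$ with kernel $\bC$. Together with \eqref{eq:TK}, this gives \eqref{eq:prod}.
\end{proof}

\begin{corollary}\label{cor:split}\phantom{.}
\begin{enumerate}[font=\normalfont]
\item[(i)] If $D$ is tame, then $(\rho,\nu)$ is an isomorphism $\TK(D)\cong\TK(\gr(D))\times\mu_K[p]$. If $D$ is also unramified, then $\TK(D)\cong\TK(\ov D)\times\mu_K[p]$.
\item[(ii)] If $p^2\nmid n$, then $\SK(D)\cong\SK(\gr(D))$ and $\TK(D)\cong\TK(\gr(D))\times\bN$.
\item[(iii)] For every $D$, we have $\TK(D)/\SK(D)\cong\big(\TK(\gr(D))/\SK(\gr(D))\big)\times\bN$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and (ii) we have $\bC=1$ by Th.~\ref{thm:H}, and in (i) also $\bN=\mu_K[p]$. In the unramified case, $\TK(\gr(D))\cong\TK(\ov D)$ by \cite[Th.~3.6(i)]{KKW}. For (iii), note that by \eqref{eq:SK} and \eqref{eq:prod}, $\SK(D)$ is the full preimage of $\SK(\gr(D))\times1$ under $(\rho,\nu)$.
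\end{proof}

For tame $D$, part (iii) is \cite[Prop.~5.2]{KKW}, and the totally ramified case of (i) appears in the proof of \cite[Cor.~5.3(ii)]{KKW}. Part (i) can also be deduced from the results of that paper by means of the retraction $\nu$, without Sections~3 and~4. The formulas for $\SK(E)$ and $\TK(E)$ in \cite[\S3]{HaW} and \cite[\S3]{KKW} hold for all graded division algebras. By Th.~\ref{thm:main}, they now describe $\SK(D)/\bC$ and $\TK(D)/\bH$ for wild $D$ as well.

\section{Examples of wild division algebras}

We first recall Platonov's construction. Let $F_1$ and $F_2$ be linearly disjoint cyclic extensions of a field $k$, with generating automorphisms $\sigma_1$ and $\sigma_2$. Put $F=F_1F_2$ and $K=k((t_1))((t_2))$. Then
\begin{equation}\label{eq:plat}
D\,=\,(F_1K/K,\sigma_1,t_1)\otimes_K(F_2K/K,\sigma_2,t_2)
\end{equation}
is a division algebra, and by \cite{P} (see also \cite[\S24]{D1} and \cite[Ch.~11]{TW}),
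\begin{equation}\label{eq:platSK}
\SK(D)\,\cong\,\widehat H^{-1}(\Gal(F/k),F^*)\,\cong\,\Br(F/k)\big/\big(\Br(F_1/k)+\Br(F_2/k)\big).
\end{equation}
We take $k$ to be Henselian, and we give $K$ the composite of the $(t_1,t_2)$-adic valuation with the valuation of $k$. This valuation is Henselian. For it, $\gr(D)=\gr(F)[x_1^{\pm1},x_2^{\pm1}]$, where $x_1$ and $x_2$ commute and act on $\gr(F)$ through $\sigma_1$ and $\sigma_2$. In particular, $\ov D=\ov F$.

\begin{examples}
The bounds in Th.~\ref{thm:H} are attained for every wild index $p^s>1$.

(i) In \eqref{eq:plat}, let $k=\qq_p$, and let $F_1$ be totally ramified and $F_2$ unramified, both of degree $p^s$. By \eqref{eq:platSK} and local class field theory, $\SK(D)\cong\zz/p^s$. As $\ov D$ is a finite field, $\SK(\gr(D))$ has order prime to $p$. Hence $\bC=\SK(D)\cong\zz/p^s$. The extension $F_2K/K$ is unramified, so $w$ divides $p^s$. By Th.~\ref{thm:H}(ii), $w=p^s$. Thus Platonov's own algebras violate the congruence theorem for the refined valuation.

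(ii) Let $k=\qq_p(\zeta)$ with $\zeta$ of order $p^s$, and let $K$ be as above, so that $\mu_K[p]=\langle\zeta\rangle$. Let $D$ be the symbol algebra $(t_1,t_2)_\zeta$ of degree $p^s$. It is totally ramified for the $(t_1,t_2)$-adic valuation, so a reduced norm lying in $k^*$ is a $p^s$-th power in $k$. Hence $\bN=1$. It follows from Th.~\ref{thm:H}(i) that $w=p^s$, and $\bN=\mu_K[p]^w$ has index $w$ in $\mu_K[p]$. For $s=1$ we get $\bH=1$, although $\mu_K[p]\ne1$.
\end{examples}

\begin{proposition}\label{prop:nonsplit}
For every prime $p$ there is a division algebra of index $p^4$ over a Henselian field of characteristic $p$ for which neither \eqref{eq:TK} nor \eqref{eq:SK} splits.
\end{proposition}

\begin{proof}
Let $k_0=\ff_{p^2}((z))$, and let $k=k_0((\pi^{\qq}))$ be the field of Hahn series with rational exponents. With its $\pi$-adic valuation, $k$ is Henselian with residue field $k_0$.

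We claim that $\Br(k_0)$ and $\Br(k)$ have the same $p$-primary component. Since $k^{1/p}=k(z^{1/p})$, every class of order $p$ in $\Br(k)$ is that of a cyclic $p$-algebra $[a,z)$ with $a\in k$; see \cite[Ch.~9]{GS}. This class is additive in $a$, and one has $[c^p,z)=[c,z)$ and $[c^pz^i,z)=0$ for $0<i<p$. So $[a,z)=[C(a),z)$, where $C(\sum_{i=0}^{p-1}c_i^pz^i)=c_0$. The operator $C$ acts term by term on a Hahn series and divides the exponents by $p$.

Write $a=a_-+a_0+a_+$ according to the signs of the exponents. For any $\varepsilon>0$, only finitely many of the series $C^j(a_-)$ have an exponent below $-\varepsilon$. Hence $b=\sum_{j\ge0}C^j(a_-)$ is a Hahn series. As $a_-=b-C(b)$, we get $[a_-,z)=0$. Also $[a_+,z)=0$ by Hensel's lemma. So all classes of order $p$ lie in the subgroup $\Br(k_0)$ of $\Br(k)$. This subgroup is divisible, hence a direct summand, and the claim follows.

A finite extension $k'$ of $k$ splits a class from $\Br(k_0)$ exactly when its residue field does. Therefore, if $[k':k]$ is a power of $p$,
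\begin{equation}\label{eq:Br}
\Br(k'/k)\ \text{ is the cyclic subgroup of $\Br(k_0)$ of order }\ [\,\ov{k'}:k_0].
\end{equation}

Let $k_1=k(\theta)$, where $\theta^{p^2}-\pi^{p^2-1}\theta=z$. Its residue field is $I=k_0(z^{1/p^2})$. The conjugates of $\theta$ are the $\theta+c\pi$ with $c\in\ff_{p^2}$, so $k_1/k$ is Galois with group $(\zz/p)^2$. By local class field theory for $k_0$, there is an unramified extension $U/k$ with group $(\zz/p^2)^2$. Choose bases $\psi_1,\psi_2$ and $\varphi_1,\varphi_2$ of the character groups of $k_1/k$ and $U/k$. Let $F_i$ be the cyclic extension of $k$ defined by $\varphi_i+\psi_i$.

Since $p(\varphi_i+\psi_i)=p\varphi_i$, the fields $F_1$ and $F_2$ are linearly disjoint of degree $p^2$, and $F=F_1F_2$ contains the subextension $U_0$ of $U/k$ with group $(\zz/p)^2$. The extension $FU/F$ is unramified and contains $k_1$, so the purely inseparable extension $I$ of $k_0$ lies in $\ov F$. Hence $\ov F=\ov{U_0}\,I$ has degree $p^4=[F:k]$ over $k_0$, and consequently $[\ov{F_i}:k_0]=p^2$. For the algebra $D$ of \eqref{eq:plat}, formulas \eqref{eq:platSK} and \eqref{eq:Br} give $\SK(D)\cong\zz/p^2$.

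On the other hand, $E=\ov F[\pi^\qq][x_1^{\pm1},x_2^{\pm1}]$, and $x_1,x_2$ act through a basis of $\Gal(\ov F/I)\cong(\zz/p)^2$. Thus $Z=I[\pi^\qq][x_1^{\pm p},x_2^{\pm p}]$. The maximal graded subfields $\ov FZ$ and $Z[x_1,x_2]$ are unramified and totally ramified over $Z$, respectively. In this situation \cite[Cor.~3.6(iv)]{HaW} gives
$$
\SK(E)\,\cong\,\widehat H^{-1}(\Gal(\ov F/I),\ov F^{\,*})\,\cong\,\zz/p,
$$
where the last step uses the second isomorphism of \eqref{eq:platSK} over the local field $I$. So \eqref{eq:SK} does not split. Since $K$ and $Z_0$ have no roots of unity of order $p$, the sequence \eqref{eq:SK} is the $p$-primary part of \eqref{eq:TK}, which therefore does not split either.
\end{proof}

The preceding examples use valuations of rank three. We finish by showing that $\bC$ can be very large already for a complete discrete valuation.

\begin{proposition}\label{prop:discrete}
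Let $K$ be complete with $\Gamma_K=\zz$ and uniformizer $\pi$. Let $r$, $h$ and $i$ be positive integers, and put $m=(1+r(p-1))h$. Assume that
$$
[\ov K:\ov K^p]\ge p^{2r},\qquad m/p^r<i<h,\qquad v(p)\ge m,
$$
the last condition being automatic if $\charr(K)=p$. Then there is a central division algebra $D$ over $K$ of index $p^r$ such that a quotient of $\bC$ contains $(1+\pi^iV_K)/(1+\pi^hV_K)$.
\end{proposition}

\begin{proof}
Choose units $a_1,b_1,\dots,a_r,b_r$ of $V_K$ with $p$-independent residues. Let $\theta_j$ be a root of
$$
f_j(X)=X^p-\pi^{(p-1)h}X-a_j,
$$
and put $F_j=K(\theta_j)$. The reduction of $f_j$ is irreducible, so $[F_j:K]=p$ and $V_{F_j}=V_K[\theta_j]$. Since $v(p)>(p-1)h$, the polynomial $\pi^{-ph}f_j(\theta_j+\pi^hX)$ has integral coefficients and reduces to $X^p-X$. By Hensel's lemma, $F_j/K$ is cyclic, and a generator $\sigma_j$ of its group satisfies $\sigma_j(\theta_j)\equiv\theta_j$ modulo $\pi^h$. Set
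$$
D\,=\,(F_1/K,\sigma_1,b_1)\otimes_K\cdots\otimes_K(F_r/K,\sigma_r,b_r).
$$
Let $y_j$ be the standard generator of the $j$-th factor, so that $y_j^p=b_j$ and $y_j\theta_j=\sigma_j(\theta_j)y_j$.

The monomials in the $\theta_j$ and $y_j$ with exponents less than $p$ span a $V_K$-order $\mathcal O$, and $\mathcal O/\pi^h\mathcal O$ is commutative. The ring $\mathcal O/\pi\mathcal O$ is the field obtained from $\ov K$ by adjoining the $p$-th roots of the $\ov{a_j}$ and $\ov{b_j}$. So every nonzero element of $D$ is a power of $\pi$ times a unit of $\mathcal O$. Hence $D$ is a division algebra, $V_D=\mathcal O$, and $D'\subseteq1+\pi^h\mathcal O$. Reduction modulo $\pi^h$ therefore defines a homomorphism
$$
\psi\colon\bC\lra(\mathcal O/\pi^h\mathcal O)^* .
$$
We show that its image contains the class of every $c\in1+\pi^iV_K$.

Put $L_0=K$ and $L_j=L_{j-1}(\theta_j)\subseteq D$. For $x\in L_{j-1}$ we have
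$$
N_{L_j/L_{j-1}}(1-x\theta_j^{-1})\,=\,f_j(x)/f_j(0)\,=\,1-a_j^{-1}\big(x^p-\pi^{(p-1)h}x\big).
$$
If $l>h$, Hensel's lemma shows that $x\mapsto x^p-\pi^{(p-1)h}x$ maps $\pi^lV_{L_{j-1}}$ onto $\pi^{l+(p-1)h}V_{L_{j-1}}$. Starting from $l=h+1$ and descending through the $r$ steps of the tower, we obtain
$$
N_{L_r/K}(1+\pi^{h+1}V_{L_r})\,\supseteq\,1+\pi^{m+1}V_K .
$$
Since $ip^r>m$ and $v(p)\ge m$, the element $\Nrd_D(c)=c^{p^r}$ lies in $1+\pi^{m+1}V_K$. As $L_r$ is a maximal subfield of $D$, it equals $\Nrd_D(u)$ for some $u\in1+\pi^{h+1}\mathcal O$. Then $cu^{-1}\in(1+M_D)\cap D^{(1)}$, and $\psi$ sends its class to the class of $c$.
\end{proof}

\begin{corollary}\label{cor:large}
Let $p$ be a prime.
\begin{enumerate}[font=\normalfont]
\item[(i)] There are division algebras of index $p^2$ with $\bC$ infinite over complete discretely valued fields, both of characteristic $0$ and of characteristic $p$.
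\item[(ii)] An abelian group embeds in the group $\bH$ of some division algebra over a complete discretely valued field of characteristic $p$ if and only if it is a $p$-group of finite exponent.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $r=2$, $h=5$ and $i=4$, which is allowed because $5(2p-1)<4p^2$. Fields satisfying the remaining hypotheses of Prop.~\ref{prop:discrete} exist in both characteristics. The group $(1+\pi^4V_K)/(1+\pi^5V_K)$ is the additive group of the infinite field $\ov K$.

In (ii) we have $\bN=1$, so $\bH=\bC$, and the condition is necessary by Th.~\ref{thm:H}. Conversely, let $A$ be an abelian group killed by $p^e$, with $e\ge1$. Choose an infinite cardinal $\aleph\ge|A|$. Let $k$ be the field of rational functions in $\aleph$ variables over $\ff_p$, and let $K=k((\pi))$. Apply Prop.~\ref{prop:discrete} with $h=p^e$, $i=1$ and $r$ so large that $p^r>m$. The $p^{e-1}$-th powers of the elements $1+c\pi$, for $c\in k$, are distinct modulo $\pi^h$. Hence $\bC$ has at least $\aleph$ different $p^{e-1}$-th powers. Having finite exponent, both $A$ and $\bC$ are direct sums of cyclic groups. At least $\aleph$ summands of $\bC$ must have order $\ge p^e$, so $A$ embeds in $\bC$.
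\end{proof}

Khanh and Khoa \cite{KK} asked which $p$-groups occur as $\bH$ for tame algebras. By \cite{KKW}, only locally cyclic groups do. Cor.~\ref{cor:large} shows that no such restriction holds for wild algebras.

\end{document}
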